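\documentclass[a4paper,12pt]{article}

\usepackage[intlimits]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{cite}

\newcommand{\pr}{\partial}
\newcommand{\dom}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]

\title{Recovering an anisotropic quasilinear nonlinearity from the flux at one boundary point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study quasilinear elliptic equations in divergence form, in dimension $n\geq3$, whose linear part is the Laplacian and whose higher Taylor coefficients in the gradient are arbitrary compactly supported tensor fields. C\^arstea and Feizmohammadi proved that the Dirichlet-to-Neumann map determines these coefficients. We show that a single number for each Dirichlet datum, such as the flux at one boundary point, already determines all of them when the quadratic coefficient lies in an open dense set. Among equations without a quadratic term, this number suffices exactly when it is not linear to infinite order in the datum. For arbitrary coefficients and every $N$, the first $N$ linearizations of $n+3$ fixed averages of the flux determine the coefficients up to order $N$, and $n+3$ is the least number with this property. The main tool is a separation theorem for nonlocal terms in higher linearizations, which rests on an action of the orthogonal group on tuples of complex exponentials.
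\end{abstract}

\section{Introduction}

Let $\dom\subset\R^n$, $n\geq3$, be a bounded connected open set with $C^{1,1}$ boundary. We are concerned with the problem
\begin{equation}\label{eq}
\left\{\begin{array}{l}\nabla\cdot\J(x,u,\nabla u)=0,\\[5pt] u|_{\pr\dom}=f.\end{array}\right.
\end{equation}
One can think of $u$ as the voltage in a nonlinear conductor, and of $\J$ as the law which gives the current density. The outgoing current is recorded by the Dirichlet-to-Neumann map
\begin{equation}
\Lambda(f)=\nu\cdot\J(x,u,\nabla u)|_{\pr\dom}.
\end{equation}
Whether $\Lambda$ determines $\J$ is the nonlinear version of Calder\'on's question \cite{Ca}.

C\^arstea and Feizmohammadi \cite{CF1} considered laws with an expansion $p+J_2(x,p)+J_3(x,p)+\cdots$ in homogeneous polynomials of the gradient, with no isotropy assumption. They proved that $\Lambda$ determines the $J_k$. The density theorem behind their result was extended in \cite{CF2}. For nonlinearities of a more special form see \cite{KN}, \cite{CFKKU}, and, with partial data, \cite{KKU}. The most general result we know of is due to Lin \cite{Lin}. Following the recent work on the linear anisotropic problem \cite{OAI}, \cite{Loc}, Lin determines a Riemannian metric and the nonlinearity, up to gauge, from the Dirichlet-to-Neumann map on an arbitrary boundary patch.

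All of these results use the current on an open part of the boundary, that is, infinitely many measurements for each voltage. Here we ask how many are needed. For $\Delta u+c(x)u^k=0$, Salo and Tzou \cite{ST} showed that the flux at one point, or its integral against one measure, determines $c$. For a biharmonic analogue see \cite{FLLZ}, and for point measurements of quasilinear terms depending on $(u,\nabla u)$ see \cite{Ki}. In \cite{ST} the $k$-th linearization determines $wc$, where $w$ is the harmonic extension of the measure, and one can divide by $w$.

For \eqref{eq} this argument gives at best $\nabla w\cdot J_k$, which is one of the $n$ components of $J_k$. The other $n-1$ components do not enter the $k$-th linearization at all. We will show that they can be recovered from a later linearization, where they interact with the visible component through the Green's function.

\subsection{Assumptions and notation}

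A \emph{field of degree $k$} is a map $\dom\times\R^n\to\R^n$ which is a homogeneous polynomial of degree $k$ in the second variable $p$, with coefficients in $C_0^\infty(\dom)$. A \emph{form of degree $k$} is its scalar analogue. We often omit $x$, and we use the same letter for the associated symmetric multilinear map. The dot product on $\C^n$ is bilinear, and $\zeta$ is \emph{null} if $\zeta\cdot\zeta=0$. For compact $K\subset\dom$, let $\mathcal X_K$ be the space of fields of degree $2$ supported in $K$, with the $C^\infty$ topology. Put $K_\delta=\{x\in\dom:\operatorname{dist}(x,\pr\dom)\geq\delta\}$, with $\delta>0$ always so small that $K_\delta\neq\emptyset$.

Our laws are those of \cite{CF1}. A \emph{law of order $N\geq2$} is
\begin{equation}\label{law}
\J(x,s,p)=p+\sum_{k=2}^NJ_k(x,p)+\mathcal R(x,s,p),
\end{equation}
where $J_k$ is a field of degree $k$, $\mathcal R(x,s,0)=0$, and for small $(s,p)$
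\begin{equation}
\begin{gathered}
|D_{x,s}\mathcal R|\leq L|p|^{N+1},\qquad |D_p^2\mathcal R|\leq L|p|^{N-1},\\
|D_p\mathcal R|+|D_{x,s}D_p\mathcal R|\leq L|p|^N.
\end{gathered}
\end{equation}
A law has order $\infty$ if it has every finite order. Fix $q\in(n,\infty)$. For small $f\in W^{2-1/q,q}(\pr\dom)$, problem \eqref{eq} has a unique small solution in $W^{2,q}(\dom)$, with norm at most a constant times that of $f$ \cite[Proposition 1.1]{CF1}. In particular $\Lambda(f)$ is continuous.

A \emph{detector} is a finite real measure $\mu$ on $\pr\dom$ which is not a multiple of the surface measure $\mathrm dS$. (The total flux is always zero.) A point mass is an example. Fix open sets $\Gamma,\Sigma\subset\pr\dom$, each of which meets every component of $\pr\dom$. They may be arbitrarily small and disjoint. By $C_0^\infty(\Gamma)$ we mean those traces of smooth functions on $\R^n$ which are supported in $\Gamma$. For $f\in C_0^\infty(\Gamma)$ the \emph{response} of $\mu$ has an expansion
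\begin{equation}\label{response}
\int_{\pr\dom}\Lambda(\epsilon f)\dd\mu=\sum_{j=1}^N\epsilon^jF_j(f)+O(\epsilon^{N+1}),
\end{equation}
in which $F_1$ does not depend on the law. Objects attached to a second law $\tilde\J$ carry a tilde. The two responses \emph{agree to order $N$} if $F_j=\tilde F_j$ on $C_0^\infty(\Gamma)$ for all $j\leq N$.

Let $\Hh$ be the space of harmonic functions in $\dom$, with the topology of $C^\infty(\dom)$. Let $G$ be the inverse of $\Delta$ with zero Dirichlet condition. Its kernel $G(x,y)$ is symmetric and differs from $c_n|x-y|^{2-n}$, $c_n\neq0$, by a smooth function on $\dom\times\dom$. The harmonic extension $w_\mu\in\Hh$ of $\mu$ is defined by
\begin{equation}\label{wmu}
\int_\dom w_\mu\,\rho\dd x=\int_{\pr\dom}\pr_\nu G\rho\dd\mu,\qquad\rho\in C_0^\infty(\dom).
\end{equation}
By density, the same holds for compactly supported $\rho\in L^q(\dom)$. The functions $\pr_\nu G\rho$ are dense in $C(\pr\dom)$, and the extension of $\mathrm dS$ is $1$. Hence $w_\mu$ is nonconstant for every detector.

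Finally we fix $n+3$ harmonic polynomials: $h_i=x_i$ for $i\leq n$, and
\begin{equation}\label{h}
h_{n+1}=\frac12\sum_j\lambda_jx_j^2,\qquad h_{n+2}=\frac12\sum_j\lambda_j'x_j^2,\qquad h_{n+3}=\sum_{j<k<l}x_jx_kx_l.
\end{equation}
Here $\sum\lambda_j=\sum\lambda_j'=0$, no $\lambda_j$ is zero, and the ratios $\lambda_j'/\lambda_j$ are distinct. For example, take $\lambda=(1,\ldots,1,1-n)$ and $\lambda'=(2,4,\ldots,2^{n-1},2-2^n)$.

\subsection{Results and outline}

Our first result says that any given detector determines the coefficients of a generic law.

\begin{thm}\label{thm-generic}
Let $\mu$ be a detector and let $K\subset\dom$ be compact with nonempty interior. There is an open dense set $\mathcal U\subset\mathcal X_K$ with the following property. Suppose that $\J$, $\tilde\J$ are laws of order $N$, $3\leq N\leq\infty$, that $J_2\in\mathcal U$, and that the responses of $\mu$ agree to order $N$. Then
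\begin{equation}
J_k=\tilde J_k,\qquad 2\leq k<N.
\end{equation}
\end{thm}

No further condition is placed on $J_3,J_4,\ldots$, or on any coefficient of $\tilde\J$. For laws without a quadratic term, which include all laws that are odd in the gradient, we can say exactly when one detector is enough.

\begin{thm}\label{thm-exact}
Let $\mu$ be a detector, let $\J$ be a law of order $N\leq\infty$ with $J_2=0$, and let $k_0$ be an integer with $3\leq k_0\leq N$. The following are equivalent.
\begin{itemize}
\item[(a)] Every law $\tilde\J$ of order $N$ with $\tilde J_2=0$, whose response agrees with that of $\J$ to order $N$, satisfies $\tilde J_k=J_k$ for all $k\leq k_0$.
\item[(b)] $F_l\not\equiv0$ for some $l$ with $3\leq l\leq N-k_0+1$.
\item[(c)] $\nabla w_\mu\cdot J_l\not\equiv0$ for some $l$ with $3\leq l\leq N-k_0+1$.
\end{itemize}
\end{thm}

Thus, for $N=\infty$ and in this class, a detector which registers a nonlinear term of any order determines every component of every coefficient. For example, (c) holds for every detector if $J_3=c(x)|p|^2p$ with $c\not\equiv0$. If the laws are analytic in $p$, the coefficients determine them completely.

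Some laws are invisible to a given detector. The next theorem counts the detectors needed to handle all laws at once. Part (i) gives the conclusion of \cite[Theorem 1]{CF1}, for the same laws, from $n+3$ numbers for each voltage.

\begin{thm}\label{thm-count}
Let $2\leq N\leq\infty$.
\begin{itemize}
\item[(i)] Two laws of order $N$ whose responses agree to order $N$ for the $n+3$ detectors $h_i\dd S$ have $J_k=\tilde J_k$ for all $k\leq N$. For each $\delta$ there are also $n+3$ detectors supported in $\Sigma$ for which this holds whenever $J_2-\tilde J_2$ is supported in $K_\delta$.
\item[(ii)] There are $n$ point masses in $\Sigma$ for which the same holds whenever $J_2=\tilde J_2$.
\item[(iii)] Given any $n+2$ detectors, there is a field $C\neq0$ of degree $2$ such that their responses to the laws $p+C$ and $p-C$ agree to order $3$. Given any $n-1$ detectors and any $k\geq2$, there is a field $D\neq0$ of degree $k$ such that their responses to $p+D$ and $p$ are identical.
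\end{itemize}
\end{thm}

The gain over \cite{CF1} and \cite{Lin} lies in the amount of data. As in \cite{CF1}, and unlike in \cite{Lin}, the linear part is the Laplacian and the coefficients have compact support. We leave two questions open. We do not know whether every law whose response is not linear to infinite order is determined among all laws, without the conditions on the quadratic terms in Theorems \ref{thm-generic} and \ref{thm-exact}. Nor do we know whether, for $N\geq4$, the number $n+3$ in (i) can be lowered. By (iii) it cannot go below $n$.

In section \ref{sec-reduction} we derive these theorems from two statements about harmonic functions. The first shows that, in the density theorem \cite[Theorem 2]{CF1} for smooth tensors, one of the three harmonic functions need only run through a finite list.

\begin{thm}\label{thm-C}
For each $\delta$ there is $\kappa>0$ with the following property. Let $w_1,\ldots,w_{n+3}\in\Hh$ be real, with $\|w_i-h_i\|_{C^3(K_\delta)}<\kappa$. If $C$ is a field of degree $2$ supported in $K_\delta$ and
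\begin{equation}
\int_\dom\nabla w_i\cdot C(\nabla u)\dd x=0,\qquad u\in\Hh,\quad i=1,\ldots,n+3,
\end{equation}
then $C=0$.
\end{thm}

The second concerns the interaction of two fields $E$ and $D$. Put
\begin{equation}\label{B}
\psi_E[u]=G\,\nabla\cdot E(\nabla u),\qquad \B_{E,D}(u)=\int_\dom\nabla\psi_E[u]\cdot D(\nabla u)\dd x.
\end{equation}
Since $G$ is symmetric, $\B_{E,D}=\B_{D,E}$. We call a functional on $\Hh$ \emph{local} if it equals $\int\ell(x,\nabla u,\nabla^2u)\dd x$ for some polynomial $\ell$ with coefficients in $C_0^\infty(\dom)$. Let $\mathcal V$ be the space of real harmonic polynomials of degree at most $3$. A field $E$ of degree $1$ is \emph{$M$-nondegenerate at $y\in\dom$} if for every nonzero $P\in\mathcal V$ there is a harmonic polynomial $u$ with
\begin{equation}
u(x)=O(|x-y|^{M+1})\ \text{ as }x\to y,\qquad P(\nabla)\psi_E[u](y)\neq0.
\end{equation}

\begin{thm}\label{thm-B}
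There is an integer $M$ for which the following holds. Let $E$, $D$ be fields of degrees $a$, $b$ such that $\B_{E,D}$ is local. Then $D=0$ in each of these cases:
\begin{itemize}
\item[(i)] $a\geq2$, $b\geq3$, and $E\neq0$;
\item[(ii)] $a=1$, $b\geq2$, and $E$ is $M$-nondegenerate on a dense subset of $\dom$.
\end{itemize}
\end{thm}

Theorem \ref{thm-C} is proved in section \ref{sec-C}. As in \cite{Lin}, we begin by fixing one harmonic function and using the known kernel of the linearized anisotropic problem. The choice \eqref{h} then leads to a system to which Holmgren's theorem applies.

Theorem \ref{thm-B} is proved in section \ref{sec-B}. Testing $\B_{E,D}$ with $m=a+b$ complex exponentials gives one term for each way of dividing them between $E$ and $D$, and the difficulty is to exclude cancellation among these terms. In three dimensions, the $m$-tuples of null vectors with a given sum are parametrized by orthonormal pairs in $\C^m$. This spinor parametrization is familiar from the theory of scattering amplitudes, see e.g.\ \cite{BLM}. Each term transforms in a finite dimensional representation of its own subgroup of $SO(m)$, and this makes different terms almost orthogonal at high frequency. The absolute continuity argument used at that point is modelled on Ragozin's \cite{Ra}.

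\section{Proofs of Theorems \ref{thm-generic}--\ref{thm-count}}\label{sec-reduction}

In this section we assume Theorems \ref{thm-C} and \ref{thm-B}. We use higher order linearization, as in \cite{I}, \cite{FO}, \cite{LLLS}, \cite{CF1}. Linearizations of order higher than the coefficient being sought have been used for semilinear equations in \cite{KLU}, \cite{FLL}. We may take $N$ finite, since none of the sets, detectors, or counterexamples constructed below depends on $N$.

\subsection{Expansion of the response}

For $u\in\Hh$, let $U=\sum_{j\geq1}\epsilon^ju_j$ be the formal power series which solves
\begin{equation}\label{formal}
U=\epsilon u-G\,\nabla\cdot\sum_{k=2}^NJ_k(\nabla U).
\end{equation}
Each $u_j\in C^\infty(\dom)$ is a continuous homogeneous polynomial of degree $j$ in $u$.

Suppose $u$ is the harmonic extension of $f\in C_0^\infty(\Gamma)$. The solution of \eqref{eq} with datum $\epsilon f$ is $O(\epsilon)$ in $W^{2,q}$, and it satisfies \eqref{formal} up to an error $O(\epsilon^{N+1})$ in that space. Since $W^{1,q}$ is an algebra, repeated substitution shows that it equals $\sum_{j\leq N}\epsilon^ju_j+O(\epsilon^{N+1})$. The $J_k$ vanish near $\pr\dom$, so \eqref{wmu} gives \eqref{response}, with
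\begin{equation}\label{F}
\sum_{j=2}^N\epsilon^jF_j\equiv\sum_{k=2}^N\int_\dom\nabla w\cdot J_k(\nabla U)\dd x\pmod{\epsilon^{N+1}},\qquad w=w_\mu.
\end{equation}
This formula defines $F_2,\ldots,F_N$ as continuous functionals of $u\in\Hh$. By the following standard Runge approximation, they are determined by their values for $f\in C_0^\infty(\Gamma)$.

\begin{lem}\label{runge}
The harmonic extensions of the functions in $C_0^\infty(\Gamma)$ are dense in $\Hh$. So is the span of the harmonic extensions of point masses in $\Gamma$. The same is true for $\Sigma$.
\end{lem}

\begin{proof}
By the mean value property, a continuous linear functional on $\Hh$ is given by some $\rho\in C_0^\infty(\dom)$. Suppose it annihilates either family. Then $\pr_\nu G\rho=0$ on $\Gamma$ by \eqref{wmu}, so the extension of $G\rho$ by zero is harmonic across $\Gamma$. By analyticity $G\rho$ vanishes near each component of $\pr\dom$. Hence $\int\rho u=\int u\,\Delta G\rho=0$ for all $u\in\Hh$, and the Hahn--Banach theorem applies.
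\end{proof}

Now consider two laws, and let $k$ be the least index for which the field $D=\tilde J_k-J_k$ is nonzero. Write
\[
T_j=\nabla w\cdot J_j,\qquad S_j=\nabla w\cdot(\tilde J_j-J_j).
\]
Let $l\in[2,N]$ be any index such that $T_j=0$ for $j<l$, and put $E=\nabla_pT_l$. By \eqref{formal}, $\tilde U-U=-\epsilon^k\psi_D[u]+O(\epsilon^{k+1})$. Therefore
\[
\sum_j\int_\dom\big(T_j(\nabla\tilde U)-T_j(\nabla U)\big)\dd x=-\epsilon^{k+l-1}\B_{E,D}(u)+O(\epsilon^{k+l}).
\]
Subtracting the two versions of \eqref{F}, we obtain
\begin{equation}\label{compare}
\sum_{j=2}^N\epsilon^j(\tilde F_j-F_j)\equiv\sum_{j=k}^N\int_\dom S_j(\nabla\tilde U)\dd x-\epsilon^{k+l-1}\B_{E,D}(u)
\end{equation}
modulo $\epsilon^{\min(N+1,\,k+l)}$, for all $u\in\Hh$.

\subsection{Local integral identities}

Identities for real harmonic functions extend to complex ones by polarization. For $\eta,p\in\C^n$ and a symmetric bilinear form $S$, put
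\begin{equation}
Q_p(\eta)S=(p\cdot p)S(\eta,\eta)+(\eta\cdot\eta)S(p,p)-2(\eta\cdot p)S(p,\eta).
\end{equation}
If $\varpi(\eta,p)=(\eta\cdot\eta)(p\cdot p)-(\eta\cdot p)^2$ is nonzero, the vectors
\begin{equation}\label{zeta}
\zeta_\pm=\frac\eta2\pm\frac{i}{2\sqrt{\varpi(\eta,p)}}\big((\eta\cdot\eta)p-(\eta\cdot p)\eta\big)
\end{equation}
are null and have sum $\eta$. Expanding gives
\begin{equation}\label{Q}
S(\zeta_+,\zeta_-)=\frac{\eta\cdot\eta}{4\varpi(\eta,p)}\,Q_p(\eta)S.
\end{equation}

We write $y\odot z=y\otimes z+z\otimes y$ and $(\sd v)_{jk}=\pr_jv_k+\pr_kv_j$. If
\begin{equation}\label{potential}
S=\sd v-(\nabla\cdot v)\mathrm{Id},\qquad v\in C_0^\infty(\R^n;\R^n),
\end{equation}
then integration by parts shows that
\begin{equation}\label{parts}
\int S(\nabla\phi_1,\nabla\phi_2)\dd x=-\int\big((v\cdot\nabla\phi_1)\Delta\phi_2+(v\cdot\nabla\phi_2)\Delta\phi_1\big)\dd x.
\end{equation}
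The next lemma is essentially known \cite{Sh}, \cite{CF2}. We include a proof in order to keep track of supports.

\begin{lem}\label{two}
Let $S$ be a form of degree $2$ supported in $K_\delta$.
\begin{itemize}
\item[(i)] If $Q_p(\nabla)S=0$ for all $p\in\R^n$, then $S$ has the form \eqref{potential}.
\item[(ii)] If $\int S(\nabla u)\dd x=0$ for all $u\in\Hh$, then $S$ has the form \eqref{potential} with $v$ supported in $K_\delta$.
\end{itemize}
\end{lem}

\begin{proof}
(i) For $\xi\neq0$ and unit vectors $p\perp\xi$, the Fourier transform at $\xi$ satisfies $\hat S(p,p)=-\hat S(\xi,\xi)/|\xi|^2$. It follows that, for $B=S-(n-2)^{-1}(\tr S)\mathrm{Id}$, the form $\hat B$ vanishes on $\xi^\perp$. So $\hat B=\xi\odot c$ for some vector $c$. Thus $B$ satisfies the Saint-Venant conditions
\[
\pr_k\pr_lB_{ij}+\pr_i\pr_jB_{kl}=\pr_i\pr_lB_{kj}+\pr_k\pr_jB_{il},
\]
and by the classical compatibility theorem $B=\sd v$ for a smooth $v$ on $\R^n$. On each component of $\R^n\setminus K_\delta$ the field $v$ is an infinitesimal rigid motion. Subtracting one such motion, we make $v$ vanish on the unbounded component. Finally, $S=B-\frac12(\tr B)\mathrm{Id}$, which is \eqref{potential}.

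(ii) Testing with $e^{\zeta_\pm\cdot x}$ and using \eqref{Q}, we find $Q_p(\nabla)S=0$. Take $v$ as in (i). In \eqref{parts}, let $\phi_1=x_j$ and let $\phi_2$ be the fundamental solution with pole $z\notin\overline\dom$. This gives $v(z)=0$. Every component of $\R^n\setminus K_\delta$ meets $\R^n\setminus\overline\dom$, and $v$ is affine on it. Hence $v=0$ outside $K_\delta$.
\end{proof}

\begin{lem}\label{three}
If $S$ is a form of degree at least $3$ and $\int S(\nabla u)\dd x=0$ for all $u\in\Hh$, then $S=0$.
\end{lem}

\begin{proof}
This follows from \cite{CF1}, and also from Theorem \ref{thm-C}. Fix $p'\in\R^n$ and define $C$ by $\beta\cdot C(p)=S(\beta,p,p,p',\ldots,p')$. By polarization, $\int\nabla h_i\cdot C(\nabla u)\dd x=0$ for all $i$ and $u$. So $C=0$, and in particular $S(p')=0$.
\end{proof}

We will also use this observation. Given $w_1,\ldots,w_r\in\Hh$ whose gradients span $\R^n$ at no point, there is a nonzero $X\in C_0^\infty(\dom;\R^n)$ with
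\begin{equation}\label{X}
X\cdot\nabla w_i=0,\qquad i=1,\ldots,r.
\end{equation}
To find it, work in a ball on which the gradients have constant rank.

\subsection{One detector}

\begin{proof}[Proof of Theorem \ref{thm-exact}]
We have $T_2=0$. If $l\geq3$ and $T_j=0$ for $j<l$, then $F_l(u)=\int T_l(\nabla u)\dd x$ by \eqref{F}. By Lemma \ref{three}, this vanishes identically only if $T_l=0$. So the first nonzero $F_l$ with $l\geq2$ and the first nonzero $T_l$ have the same index, and (b) is equivalent to (c).

Assume (c), and let $l$ be this index. Suppose that $\tilde\J$ is as in (a) and that the laws first differ at an index $k\leq k_0$. Then $k\geq3$ and $k+l-1\leq N$. The coefficients of $\epsilon^k,\ldots,\epsilon^{k+l-2}$ in \eqref{compare}, together with Lemma \ref{three}, show in turn that $S_k,\ldots,S_{k+l-2}$ vanish. The next coefficient gives
\[
\B_{E,D}(u)=\int_\dom S_{k+l-1}(\nabla u)\dd x.
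\]
Here $E=\nabla_pT_l$ is nonzero and has degree $l-1\geq2$. Theorem \ref{thm-B}(i) gives $D=0$, a contradiction. This proves (a).

If (c) fails, choose $X$ as in \eqref{X} for the function $w$, and put $\tilde\J=\J+X(x)p_1^{k_0}$. All the $S_j$ vanish. By \eqref{compare} with $k=k_0$ and $l=N-k_0+2$, the responses agree to order $N$. So (a) fails.
\end{proof}

The last construction, with $k_0=N$ and $l=2$, applies to any law. It shows that the range $k<N$ in Theorem \ref{thm-generic} cannot be enlarged.

\begin{lem}\label{generic}
Let $M$ be a positive integer. There is an open dense set $\mathcal U\subset\mathcal X_K$ such that, for every $J\in\mathcal U$, the field $E_J=\nabla_p(\nabla w\cdot J)$ is $M$-nondegenerate on a dense subset of $\dom$.
\end{lem}

\begin{proof}
Let $r=n+\dim\mathcal V$. Fix linearly independent real harmonic polynomials $\phi_1,\ldots,\phi_r$ with no terms of degree $\leq M$. For $J\in\mathcal X_K$, $y\in\dom$ and $P\in\mathcal V$, define $\Theta(J,y,P)\in\R^r$ by
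\[
\Theta_i(J,y,P)=\Big(P(\nabla)\psi_{E_J}[\phi_i(\cdot-y)]\Big)(y).
\]
This map is continuous, linear in $J$ and in $P$, and smooth in $y$. It is real analytic in $y\in\dom\setminus K$, because $\phi_i(\cdot-y)$ depends polynomially on $y$ and each $\psi_{E_J}[u]$ is harmonic outside $K$.

Let $K'\subset\dom$ be a compact neighborhood of $K$, and let $\mathcal S$ be the unit sphere of $\mathcal V$ for some inner product. Set
\[
\mathcal U=\{J\in\mathcal X_K:\Theta(J,y,P)\neq0\text{ for all }(y,P)\in K'\times\mathcal S\}.
\]
This set is open. If $J\in\mathcal U$, the map $P\mapsto\Theta(J,y,P)$ is injective for $y\in K'$. Each component of $\dom\setminus K$ meets $K'$, so by analyticity it is injective for a dense set of $y\in\dom$. At all such points $E_J$ is $M$-nondegenerate.

To prove density, we first check that $J\mapsto\Theta(J,y,P)$ is onto $\R^r$ whenever $P\neq0$. Otherwise there is a nontrivial combination $u$ of the $\phi_i(\cdot-y)$ with $P(\nabla)\psi_{E_J}[u](y)=0$ for all $J$. For $J$ supported in a ball contained in $K\setminus\{y\}$ this reads
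\[
\int\nabla w\cdot J(\nabla u,\nabla g)\dd x=0,\qquad g=P(\nabla_y)G(\cdot,y).
\]
So $\nabla w\otimes(\nabla u\odot\nabla g)=0$ on the ball, and one of the analytic functions $w$, $u$, $g$ is constant. The first two are not. For the third, recall the classical formula \cite[Chapter 5]{ABR}
\begin{equation}\label{maxwell}
P^0(\nabla)|z|^{2-n}=c_{n,j}P^0(z)|z|^{2-n-2j},\qquad c_{n,j}\neq0,
\end{equation}
valid for $z\neq0$ and homogeneous harmonic $P^0$ of degree $j$. Applied to the top part of $P$, it shows that $g$ is unbounded near $y$. This proves surjectivity.

By compactness, there is a finite dimensional space $\mathcal Y\subset\mathcal X_K$ on which $\Theta(\cdot,y,P)$ is onto for all $(y,P)$ in an open neighborhood $O$ of $K'\times\mathcal S$ in $\dom\times\mathcal S$. Let $J_0\in\mathcal X_K$. The zero set of $\Theta$ in $(J_0+\mathcal Y)\times O$ is a manifold of dimension $\dim\mathcal Y+\dim O-r=\dim\mathcal Y-1$. Its projection to $J_0+\mathcal Y$ has measure zero, so $J_0\in\overline{\mathcal U}$.
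\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-generic}]
Take $\mathcal U$ from Lemma \ref{generic}, with $M$ as in Theorem \ref{thm-B}. Suppose that the laws first differ at an index $k<N$, and use \eqref{compare} with $l=2$. The coefficient of $\epsilon^k$ gives $\int S_k(\nabla u)\dd x=0$.

If $k\geq3$, then $S_k=0$ by Lemma \ref{three}, and the coefficient of $\epsilon^{k+1}$ gives $\B_{E,D}(u)=\int S_{k+1}(\nabla u)\dd x$.

If $k=2$, then $S_2$ has the form \eqref{potential} with $v\in C_0^\infty(\dom)$, by Lemma \ref{two}(ii). Since $\Delta\tilde u_2=-\nabla\cdot\tilde J_2(\nabla u)$, the coefficient of $\epsilon^3$ and \eqref{parts} give
\begin{align*}
\B_{E,D}(u)&=\int_\dom\big(S_3(\nabla u)+2S_2(\nabla u,\nabla\tilde u_2)\big)\dd x\\
&=\int_\dom\big(S_3(\nabla u)+2(v\cdot\nabla u)\,\nabla\cdot\tilde J_2(\nabla u)\big)\dd x.
\end{align*}

In both cases $\B_{E,D}$ is local. Theorem \ref{thm-B}(ii) gives $D=0$, a contradiction.
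\end{proof}

\subsection{Finitely many detectors}

\begin{proof}[Proof of Theorem \ref{thm-count}]
Write $w_i$ for the harmonic extensions of the detectors. If the responses agree to order $N$ and the laws first differ at $k\leq N$, then \eqref{compare} gives
\begin{equation}\label{first}
\int_\dom\nabla w_i\cdot D(\nabla u)\dd x=0\qquad\text{for all $i$ and all }u\in\Hh.
\end{equation}
If $k\geq3$, Lemma \ref{three} yields $\nabla w_i\cdot D=0$. This is impossible as soon as the analytic function $\det(\nabla w_1,\ldots,\nabla w_n)$ is not identically zero.

By Lemma \ref{runge}, the gradients at a fixed point of the extensions of point masses in $\Sigma$ span $\R^n$. Choosing a basis proves (ii).

In (i), the detectors $h_i\dd S$ have $w_i=h_i$. For the second assertion we use Lemma \ref{runge} to choose detectors $f_i\dd S$, $f_i\in C_0^\infty(\Sigma)$, with $w_i$ sufficiently close to $h_i$ in $C^3(K_\delta)$. In either case the determinant is not identically zero, so $k=2$. Then \eqref{first} contradicts Theorem \ref{thm-C}.

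We turn to (iii). If the gradients $\nabla w_i$ span $\R^n$ at no point, take $X$ from \eqref{X} and put $D=X(x)p_1^k$. By \eqref{wmu}, the responses to $p+D$ and $p$ differ by the integral of $\nabla w_i\cdot D$, evaluated at the gradient of the solution. This is zero, which settles the case of $n-1$ detectors.

For $n+2$ detectors, it is enough to find $C\neq0$ with $\int\nabla w_i\cdot C(\nabla u)\dd x=0$ for all $i$ and $u$. Indeed, $F_2$ then vanishes for both laws $p\pm C$. Moreover, changing the sign of $C$ replaces $U(\epsilon)$ by $-U(-\epsilon)$, which leaves $F_3$ unchanged.

By the construction just given, we may assume that the gradients span $\R^n$ somewhere. After relabeling, $\nabla w_1,\ldots,\nabla w_n$ are a basis on some ball, and there $\nabla w_j=\sum_{i\leq n}c_{ji}\nabla w_i$ for $j=n+1,n+2$. Consider the system
\begin{equation}\label{under}
\sd v_j=\sum_{i\leq n}c_{ji}\,\sd v_i,\qquad j=n+1,\ n+2,
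\end{equation}
which we write as $\mathcal Av=0$. It has $n(n+1)$ equations and $n(n+2)$ unknowns.

We find a compactly supported solution by a counting device of Gromov \cite[\S2.3.8]{Gr}. For $|\gamma|\leq r$, write $\mathcal A\pr^\gamma=\sum_{|\beta|\leq r+1}\pr^\beta\circ A_{\beta\gamma}(x)$. Then $v=\sum_{|\gamma|\leq r}\pr^\gamma(y_\gamma\phi)$ solves \eqref{under} for every scalar function $\phi$, provided that
\[
\sum_{|\gamma|\leq r}A_{\beta\gamma}(x)\,y_\gamma(x)=0,\qquad|\beta|\leq r+1.
\]
These are $n(n+1)\binom{n+r+1}{n}$ linear algebraic equations in $n(n+2)\binom{n+r}{n}$ unknowns. For large $r$ the unknowns are more numerous. On a smaller ball the rank is constant, and there is a smooth nonzero solution $(y_\gamma)$. The operator $\phi\mapsto v$ is then nonzero, so some test function $\phi$ gives $v\neq0$.

Define $C$ by $\nabla w_i\cdot C=\sd v_i-(\nabla\cdot v_i)\mathrm{Id}$ for $i\leq n$. By \eqref{under} and its trace, the same relation holds for $i=n+1,n+2$. The required integrals vanish by \eqref{parts}. If $C$ were zero, taking traces would give $\nabla\cdot v_i=0$, and hence $\sd v_i=0$ for all $i$. Compact support would then force $v=0$.
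\end{proof}

\section{Proof of Theorem \ref{thm-C}}\label{sec-C}

Let $C^1,\ldots,C^n$ be the components of $C$, regarded as symmetric matrices, and put $B^l=C^l-(n-2)^{-1}(\tr C^l)\mathrm{Id}$. By Lemma \ref{two}(ii), there are vector fields $v_i$ supported in $K_\delta$ with
\begin{equation}\label{Bv}
\sum_l\pr_lw_i\,B^l=\sd v_i,\qquad i=1,\ldots,n+3.
\end{equation}
Since $C^l=B^l-\frac12(\tr B^l)\mathrm{Id}$, it suffices to show that the $B^l$ vanish.

\subsection{A first order system}

We introduce vector fields $V^l$, scalar functions $e^l$, and vector fields $z_i$ by
\begin{equation}\label{split}
v_i=\sum_l\big(\pr_lw_i\,V^l+e^l\,\nabla\pr_lw_i\big)+z_i,\qquad z_1=\cdots=z_{n+1}=0.
\end{equation}
The first $n+1$ equations form a square algebraic system for $(V,e)$. When $w_i=h_i$ it is invertible: the first $n$ equations give $V^l=v_l$, and the next one determines each $\lambda_le^l$. For small $\kappa$ it is therefore invertible near $K_\delta$. Thus $V$, $e$, and $z=(z_{n+2},z_{n+3})$ are smooth and supported in $K_\delta$.

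Let $\theta=(1,\ldots,1)$, and put
\[
X^l=\sd V^l-B^l,\qquad Y^l=V^l+\nabla e^l,\qquad Z_i=\tfrac1n(\theta\cdot\nabla)z_i.
\]
Then $\sd z_i=\theta\odot Z_i+\sd'z_i$, where $\sd'$ contains only derivatives in directions orthogonal to $\theta$. Applying $\sd$ to \eqref{split} and using \eqref{Bv}, we get, for $i=1,\ldots,n+3$,
\begin{equation}\label{system}
\theta\odot Z_i+\sum_l\Big(\pr_lw_i\,X^l+\nabla\pr_lw_i\odot Y^l+2e^l\,\nabla^2\pr_lw_i\Big)=-\sd'z_i.
\end{equation}

\subsection{$C$ is zero}

At each point, regard the left side of \eqref{system} as a linear map of the variables $(X,Y,e,Z_{n+2},Z_{n+3})$, with $Z_i=0$ for $i\leq n+1$. We claim that this map is injective when $w_i=h_i$. Suppose that the left side vanishes.

The equations with $i\leq n$ say that $X=0$. The next two then say that, for all $j$, $k$,
\[
\lambda_jY^j_k+\lambda_kY^k_j=0,\qquad (Z_{n+2})_j+(Z_{n+2})_k+\lambda_j'Y^j_k+\lambda_k'Y^k_j=0.
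\]
Taking $j=k$ gives $Y^j_j=0$ and $Z_{n+2}=0$. Since $\lambda_j\lambda_k'\neq\lambda_k\lambda_j'$ for $j\neq k$, we get $Y=0$. In the last equation, the diagonal entries give $Z_{n+3}=0$. The remaining entries give $\sum_{l\neq j,k}e^l=0$ for all $j\neq k$. As $n\geq3$, the $e^l$ are all equal, and hence zero. This proves the claim.

For small $\kappa$ the map remains injective near $K_\delta$. Its matrix $A$ is real analytic in $x$, and so is the left inverse $(A^tA)^{-1}A^t$. Hence \eqref{system} expresses $X$, $Y$, $e$ and $(\theta\cdot\nabla)z$ as linear combinations, with analytic coefficients, of the derivatives of $z$ in directions orthogonal to $\theta$.

In particular, $z$ solves a first order analytic system for which the hyperplanes $\theta\cdot x=\mathrm{const}$ are noncharacteristic. By Holmgren's theorem \cite[Chapter 3]{Jo}, a solution which vanishes on one side of such a hyperplane near a point vanishes in a neighborhood of that point. So $\theta\cdot x$ cannot attain a maximum on the compact support of $z$, and therefore $z=0$.

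It follows that $X$, $Y$, $e$ vanish. Then $V^l=Y^l-\nabla e^l=0$, and $B^l=\sd V^l-X^l=0$. \qed

\section{Proof of Theorem \ref{thm-B}}\label{sec-B}

We first reduce case (ii) to $b=2$. Let $b\geq3$ and $p'\in\R^n$, and put $D'(p)=D(p,p,p',\ldots,p')$. The coefficient of $t^3$ in $\B_{E,D}(tu+p'\cdot x)$ is a local functional of $u$. It equals
\[
\binom b2\B_{E,D'}(u)+\binom b3\int_\dom\nabla\psi_E[p'\cdot x]\cdot D(\nabla u,\nabla u,\nabla u,p',\ldots,p')\dd x.
\]
The second term is local, so $\B_{E,D'}$ is local too. If $D'=0$ for every $p'$, then $D=0$.

From now on, then, either $a\geq2$ and $b\geq3$, or $(a,b)=(1,2)$. Put $m=a+b\geq3$.

\subsection{A functional equation on the null cone}

Let $\Pi\subset\C^n$ be a three dimensional subspace on which the dot product is nondegenerate. Let $\xi\in\Pi$ satisfy $\xi\cdot\xi\neq0$, and set
\[
\mathcal Z=\Big\{\zeta=(\zeta_1,\ldots,\zeta_m)\in\Pi^m:\ \zeta_j\cdot\zeta_j=0,\ \sum_j\zeta_j=\xi\Big\}.
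\]
We write $\zeta_I=\sum_{j\in I}\zeta_j$. The letter $\pi=\{I,I^c\}$ denotes an unordered partition of $\{1,\ldots,m\}$ into two nonempty sets.

\begin{lem}\label{separate}
For $m\geq3$ and $r\geq0$ there is an integer $M_0=M_0(m,r)\geq r$ with the following property. For each $\pi=\{I,I^c\}$, let $g_\pi(\zeta)$ be a polynomial in $\zeta$ of degree at most $r$ whose coefficients are entire functions of $\zeta_I$. Suppose that $\sum_\pi g_\pi$ agrees on $\mathcal Z$ with a polynomial of degree at most $r$. Then there is a constant $c$ such that, for every $\pi$,
\[
|g_\pi(\zeta)|\leq c\,(1+|\zeta|)^{M_0},\qquad\zeta\in\mathcal Z.
\]
\end{lem}

\begin{proof}
\emph{Step 1: parametrization.} Complete $\xi$ to an orthogonal basis $\xi,\xi',\xi''$ of $\Pi$ with $\xi\cdot\xi=\xi'\cdot\xi'=\xi''\cdot\xi''$. The null vectors of $\Pi$ are exactly those of the form
\[
\zeta_j=\tfrac12(s_j^2+t_j^2)\,\xi+\tfrac i2(s_j^2-t_j^2)\,\xi'+is_jt_j\,\xi'',\qquad s_j,t_j\in\C,
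\]
and $|s_j|^2+|t_j|^2\leq c|\zeta_j|$. The condition $\sum\zeta_j=\xi$ says that the vectors $s,t\in\C^m$ satisfy
\begin{equation}\label{stiefel}
s\cdot s=t\cdot t=1,\qquad s\cdot t=0.
\end{equation}
Let $W$ be the set of real solutions of \eqref{stiefel}. The group $SO(m)$ acts transitively on $W$. Let $\varrho$ be the resulting unitary representation on $L^2(W)$, and regard each $g_\pi$ as an element of $L^2(W)$.

The subgroup $H_\pi=SO(I)\times SO(I^c)$ leaves $\zeta_I$ unchanged. So, for fixed $(s,t)$, the function $R\mapsto g_\pi(Rs,Rt)$ on $H_\pi$ is a polynomial of degree at most $2r$ in the entries of $R$. Such polynomials form a finite dimensional translation invariant space of functions on $H_\pi$. Consequently $g_\pi$ lies in a finite sum of isotypic subspaces of $L^2(W)$ under $H_\pi$, which depends only on $m$, $r$ and $\pi$. The orthogonal projection onto this sum has the form
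\[
A_\pi=\int_{H_\pi}\chi_\pi(R)\varrho(R)\dd R,
\]
where $\chi_\pi$ is a finite combination of characters. We have $A_\pi g_\pi=g_\pi$.

\emph{Step 2: $A_\pi A_{\pi'}$ is compact if $\pi\neq\pi'$.} Join two indices when they lie in a common block of $\pi$ or of $\pi'$. The resulting graph is connected, for otherwise its components would be the blocks of both partitions. Hence the Lie algebras of $H_\pi$ and $H_{\pi'}$ generate $\mathfrak{so}(m)$, and the two subgroups generate $SO(m)$.

It follows that, for some $j$, the product map $(H_\pi\times H_{\pi'})^j\to SO(m)$ has an image of positive measure. By Sard's theorem it is a submersion at some point. It is analytic and its domain is connected, so it is a submersion almost everywhere. It therefore takes absolutely continuous measures to absolutely continuous measures. Thus
\[
(A_\pi A_{\pi'})^j=\int_{SO(m)}\phi(R)\varrho(R)\dd R\qquad\text{for some }\phi\in L^1(SO(m)).
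\]
When $\phi$ is a polynomial, such an operator has finite rank, by transitivity. By approximation in $L^1$ it is compact for every $\phi$.

The self-adjoint operator $A_\pi A_{\pi'}A_\pi$ has the compact $j$-th power $(A_\pi A_{\pi'})^jA_\pi$, so it is compact. It equals $(A_\pi A_{\pi'})(A_\pi A_{\pi'})^*$, so $A_\pi A_{\pi'}$ is compact as well.

\emph{Step 3: high frequencies.} Let $N_j$ be the orthogonal projection onto the complement in $L^2(W)$ of the polynomials in $(s,t)$ of degree at most $2j$. It commutes with $\varrho$ and tends strongly to zero as $j\to\infty$. By Step 2, we can choose $j=M_0\geq r$ such that
\[
\|A_\pi A_{\pi'}N_j\|\leq2^{-m}\qquad\text{whenever }\pi\neq\pi'.
\]
The functions $f_\pi=N_jg_\pi$ satisfy $\sum_\pi f_\pi=0$ and $A_\pi f_\pi=N_jf_\pi=f_\pi$. Hence
\[
f_\pi=-\sum_{\pi'\neq\pi}A_\pi A_{\pi'}N_jf_{\pi'}.
\]
There are fewer than $2^{m-1}$ partitions, so $\max_\pi\|f_\pi\|\leq\frac12\max_\pi\|f_\pi\|$. Thus each $g_\pi$ agrees on $W$ with a polynomial in $(s,t)$ of degree at most $2M_0$.

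Since $m\geq3$, the group $SO(m,\C)$ acts transitively on the complex solutions of \eqref{stiefel}. A holomorphic function on this group which vanishes on $SO(m)$ is zero. So the agreement persists for all complex solutions, and the bound follows.
\end{proof}

\subsection{Testing with complex exponentials}

Let $E^i(x)$ and $D^j(y)$ be the components of the two fields, regarded as symmetric multilinear forms. Consider the compactly supported tensor valued distribution
\begin{equation}\label{kernel}
\mathcal K(x,y)=\sum_{i,j}\pr_{x_i}\pr_{y_j}G(x,y)\,E^i(x)\otimes D^j(y).
\end{equation}
When $a=b$, we add to \eqref{kernel} the same expression with $E$ and $D$ exchanged, and keep the name $\mathcal K$. The entire function
\[
\Phi(\eta,\eta')=\big\langle\mathcal K,e^{\eta\cdot x+\eta'\cdot y}\big\rangle
\]
takes values in the tensor product of the symmetric $a$-linear forms and the symmetric $b$-linear forms. We call $\eta$ the frequency of the first factor, and $\eta'$ that of the second.

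For $\zeta\in\mathcal Z$, take $u=\sum_jt_je^{\zeta_j\cdot x}$. The coefficient of $t_1\cdots t_m$ in $\B_{E,D}(u)$ is $-a!\,b!\sum_\pi g_\pi$, where
\begin{equation}\label{g}
g_\pi(\zeta)=\Phi(\zeta_I,\xi-\zeta_I)\big((\zeta_j)_{j\in I};(\zeta_j)_{j\notin I}\big),\qquad\pi=\{I,I^c\},\ |I|=a,
\end{equation}
and $g_\pi=0$ for all other partitions. When $a=b$, the term added to $\mathcal K$ accounts for the contribution of $I^c$.

For a local functional, the same coefficient is a polynomial in $\zeta$ of degree at most $2m$, since the product of the exponentials is the fixed function $e^{\xi\cdot x}$. So Lemma \ref{separate} applies, and each term \eqref{g} is $O(|\zeta|^{M_0})$ at infinity on $\mathcal Z$, with $M_0=M_0(m,2m)$.

Given $p\in\C^n$, we turn $\Phi$ into a scalar entire function $\Psi_p(\eta,\eta')$ by treating each factor according to its degree. A factor of degree at least $3$ is evaluated at $(p,\ldots,p)$. To a factor of degree $2$ and frequency $\beta$ we apply $Q_p(\beta)$. A factor of degree $1$ is evaluated at its frequency.

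\begin{lem}\label{poly}
Let $\xi,\alpha,p\in\C^n$, with $\alpha$ null if $a=1$. Then $\Psi_p(\tau\alpha,\xi-\tau\alpha)$ is a polynomial in $\tau$ of degree at most $M_0+2$.
\end{lem}

\begin{proof}
The Taylor coefficients in $\tau$ are continuous in $(\xi,\alpha,p)$, so we may impose the following generic conditions. The three vectors span a nondegenerate three dimensional space $\Pi$, we have $\xi\cdot\xi\neq0$ and $\varpi(\alpha,p)\neq0$, and $\alpha\cdot\alpha\neq0$ if $a\geq2$.

Consider one of the two factors, of degree $d$ and with frequency $\beta=\tau\alpha$ or $\beta=\xi-\tau\alpha$. For large complex $\tau$, we write $\beta$ as a sum of $d$ null vectors of $\Pi$, each of size $O(|\tau|)$.

If $d=1$, then $\beta=\tau\alpha$ is itself null.

If $d=2$, we use the vectors \eqref{zeta} with $\eta=\beta$. They are $O(|\tau|)$, because $\varpi(\beta,p)=\tau^2\varpi(\alpha,p)+O(|\tau|)$. By \eqref{Q}, evaluation on these two vectors is $Q_p(\beta)$ multiplied by $(\beta\cdot\beta)/4\varpi(\beta,p)$. This multiplier has modulus at least $c|\tau|^{-2}$ with $c>0$, since $\beta\cdot\beta$ is a nonzero polynomial in $\tau$.

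If $d\geq3$, take null vectors $\gamma_1,\ldots,\gamma_d\in\Pi$ such that $\gamma_1,\gamma_2,\gamma_3$ form a basis in which no coordinate of $\alpha$ vanishes. Write $\beta=\sum_jc_j(\tau)\gamma_j$, with $c_j=1$ for $j>3$. Then $c_1,c_2,c_3$ are nonconstant affine functions of $\tau$. Evaluation on the vectors $c_j\gamma_j$ is evaluation on the $\gamma_j$, multiplied by $c_1c_2c_3$, which has modulus at least $1$ for large $\tau$. The admissible tuples $(\gamma_j)$ are dense among all $d$-tuples of null vectors of $\Pi$, and the null vectors span $\Pi$. So $p^{\otimes d}$ is a finite linear combination of admissible tensors $\gamma_1\otimes\cdots\otimes\gamma_d$, with coefficients independent of $\tau$.

The decompositions of the two frequencies together give a point of $\mathcal Z$ of size $O(|\tau|)$. At most one factor has degree $2$. The bound on \eqref{g} therefore yields $\Psi_p(\tau\alpha,\xi-\tau\alpha)=O(|\tau|^{M_0+2})$, and Liouville's theorem completes the proof.
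\end{proof}

To interpret this, we attach to a field $A$ of degree at least $2$ the differential operator
\begin{equation}
P_{A,p}\phi=\begin{cases}A(x,p)\cdot\nabla\phi,&\deg A\geq3,\\ Q_p(\nabla)(\nabla\phi\cdot A),&\deg A=2.\end{cases}
\end{equation}
It has order at most $3$ and depends polynomially on $p$.

\begin{lem}\label{nonzero}
If $P_{A,p}h=0$ for all $p\in\R^n$ and all harmonic polynomials $h$, then $A=0$.
\end{lem}

\begin{proof}
This is clear if $\deg A\geq3$. If $\deg A=2$, Lemma \ref{two}(i) shows that each $\nabla h_i\cdot A$ has the form \eqref{potential}. By \eqref{parts}, $\int\nabla h_i\cdot A(\nabla u)\dd x=0$ for all $u$ harmonic in a sufficiently large ball. Theorem \ref{thm-C}, applied in that ball, gives $A=0$.
\end{proof}

We will use the fact that each polynomial in $\xi$ is uniquely the sum of a harmonic polynomial and a multiple of $\xi\cdot\xi$, neither of higher degree \cite[Chapter 5]{ABR}. On harmonic functions, a differential operator acts only through the harmonic part of its symbol.

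\subsection{$D$ is zero in case (i)}

Suppose that $D\neq0$. By Lemma \ref{nonzero} and the polynomial dependence on $p$, we can fix $p\in\R^n$ such that $Y=D(\cdot,p)$ is not identically zero and $P_{E,p}$ does not annihilate all harmonic polynomials. Integration by parts gives $\Psi_p(\eta,\eta')=\langle\mathcal K_p,e^{\eta\cdot x+\eta'\cdot y}\rangle$, where
\[
\mathcal K_p=\begin{cases}P^x_{E,p}P^y_{D,p}G,&a\neq b,\\ \big(P^x_{E,p}P^y_{D,p}+P^x_{D,p}P^y_{E,p}\big)G,&a=b.\end{cases}
\]
The superscripts indicate the variable in which an operator acts. By Lemma \ref{poly},
\[
\big\langle\mathcal K_p,(\alpha\cdot(x-y))^je^{\xi\cdot y}\big\rangle=0,\qquad j>M_0+2,\quad\alpha,\xi\in\C^n.
\]
So, for $|\gamma|>M_0+2$, the compactly supported distribution $(x-y)^\gamma\mathcal K_p$ annihilates all polynomials, and is zero. We conclude that
\begin{equation}\label{off}
\mathcal K_p(x,y)=0\qquad\text{for }x\neq y.
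\end{equation}

\begin{lem}\label{green}
Let $O,O'\subset\dom$ be nonempty open sets. Let $P$ be a differential operator on $O$, with smooth real coefficients, which does not annihilate all harmonic polynomials. Let $Y$ be a real vector field with no zeros in $O'$. Then $P^x(Y(y)\cdot\nabla_y)G(x,y)\neq0$ for some $x\in O$, $y\in O'$, $x\neq y$.
\end{lem}

\begin{proof}
Suppose not. We may assume that the symbol $P(x,\xi)$ is harmonic in $\xi$. Let $j$ be its largest degree over $O$, attained at $x_0$, and let $P^0\neq0$ be the part of degree $j$ of $P(x_0,\cdot)$.

Put $g_x(y)=P^xG(x,y)$. For $x_1,\ldots,x_n\in O$, the gradients of the $g_{x_i}$ are all orthogonal to $Y$ on $O'\setminus\{x_1,\ldots,x_n\}$. Hence
\[
\det(\nabla g_{x_1},\ldots,\nabla g_{x_n})=0
\]
there. By analyticity this holds on the connected set $\dom\setminus\{x_1,\ldots,x_n\}$.

Take $x_i=x_0-\rho z_i$ with $z_i\neq0$, evaluate at $y=x_0$, and let $\rho\downarrow0$. We have
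\[
\rho^{n-1+j}\,\nabla g_{x_i}(x_0)\to\nabla H(z_i),\qquad H(z)=c_nP^0(-\nabla)|z|^{2-n}.
\]
So any $n$ values of $\nabla H$ are linearly dependent, and $\omega\cdot\nabla H=0$ for a fixed $\omega\neq0$. Since $H$ tends to zero at infinity, it vanishes identically. This contradicts \eqref{maxwell}.
\end{proof}

If $a\neq b$, Lemma \ref{green} contradicts \eqref{off} directly.

If $a=b\geq3$, put $X=E(\cdot,p)$. In \eqref{off}, take $y=x+\rho\omega$ with $|\omega|=1$, multiply by $\rho^n$, and let $\rho\downarrow0$. We get
\[
X(x)\cdot Y(x)=n\,(X(x)\cdot\omega)(Y(x)\cdot\omega)\qquad\text{for all unit vectors }\omega.
\]
Choosing $\omega\perp X(x)$ shows that the left side is zero. The product of the two linear forms on the right then vanishes identically, so $X(x)=0$ or $Y(x)=0$. The nonempty open sets $O=\{X\neq0\}$ and $O'=\{Y\neq0\}$ are therefore disjoint. On $O\times O'$ the second term of $\mathcal K_p$ vanishes, and Lemma \ref{green} again contradicts \eqref{off}. Hence $D=0$.

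\subsection{$D$ is zero in case (ii)}

Now $(a,b)=(1,2)$, and we take $M=M_0(3,6)+2$. For null $\alpha$ and real $p$,
\[
\Psi_p(\tau\alpha,\xi-\tau\alpha)=-\int_\dom e^{\xi\cdot y}\Big(P_{D,p}\,\psi_E\big[e^{\tau\alpha\cdot(\cdot-y)}\big]\Big)(y)\dd y,
\]
where the parameter $y$ inside the square brackets is held fixed when $P_{D,p}$ acts. By Lemma \ref{poly}, the coefficient of $\tau^j$ vanishes for $j>M$ and all $\xi$. Inverting the Fourier transform, we find
\[
\Big(P_{D,p}\,\psi_E\big[(\alpha\cdot(\cdot-y))^j\big]\Big)(y)=0,\qquad y\in\dom,\quad j>M.
\]
The powers $(\alpha\cdot x)^j$ with $\alpha$ null span the homogeneous harmonic polynomials of degree $j$. So $P_{D,p}\psi_E[u](y)=0$ for every harmonic polynomial $u$ which is $O(|x-y|^{M+1})$.

Write the symbol of $P_{D,p}$ at $y$ as $P^0(\xi)+(\xi\cdot\xi)P^1(\xi)$, with $P^0\in\mathcal V$ and $\deg P^1\leq1$. For $u$ as above,
\[
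\Delta\psi_E[u]=\nabla\cdot E(\nabla u)=O(|x-y|^{M-1}).
\]
Since $M\geq3$, the term with $P^1$ contributes nothing at $y$. Thus $P^0(\nabla)\psi_E[u](y)=0$ for all such $u$.

If $E$ is $M$-nondegenerate at $y$, this forces $P^0=0$, so that $P_{D,p}h(y)=0$ for every harmonic polynomial $h$. Such points $y$ are dense. By continuity $P_{D,p}h=0$ throughout $\dom$, for every $p\in\R^n$, and Lemma \ref{nonzero} gives $D=0$. \qed

\begin{thebibliography}{99}

\bibitem{ABR}
S.~Axler, P.~Bourdon, and W.~Ramey.
\newblock {\em Harmonic Function Theory}.
\newblock Springer, second edition, 2001.

\bibitem{BLM}
T.~Bargheer, F.~Loebbert, and C.~Meneghelli.
\newblock Symmetries of tree-level scattering amplitudes in $\mathcal N=6$ superconformal Chern--Simons theory.
\newblock arXiv:1003.6120, 2010.

\bibitem{Ca}
A.~P. Calder\'on.
\newblock On an inverse boundary value problem.
\newblock In {\em Seminar on Numerical Analysis and its Applications to Continuum Physics}, pages 65--73. Soc. Brasil. Mat., Rio de Janeiro, 1980.

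\bibitem{CF1}
C.~I. C\^arstea and A.~Feizmohammadi.
\newblock An inverse boundary value problem for certain anisotropic quasilinear elliptic equations.
\newblock arXiv:2008.04517, 2020.

\bibitem{CF2}
C.~I. C\^arstea and A.~Feizmohammadi.
\newblock A density property for tensor products of gradients of harmonic functions and applications.
\newblock arXiv:2009.11217, 2020.

\bibitem{CFKKU}
C.~I. C\^arstea, A.~Feizmohammadi, Y.~Kian, K.~Krupchyk, and G.~Uhlmann.
\newblock The Calder\'on inverse problem for isotropic quasilinear conductivities.
\newblock {\em Advances in Mathematics}, 391:107956, 2021.

\bibitem{FLL}
A.~Feizmohammadi, T.~Liimatainen, and Y.-H. Lin.
\newblock An inverse problem for a semilinear elliptic equation on conformally transversally anisotropic manifolds.
\newblock {\em Annals of PDE}, 9, 2023.

\bibitem{FO}
A.~Feizmohammadi and L.~Oksanen.
\newblock An inverse problem for a semi-linear elliptic equation in Riemannian geometries.
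\newblock {\em Journal of Differential Equations}, 269(6):4683--4719, 2020.

\bibitem{FLLZ}
S.-R. Fu, L.~Li, H.~Liu, and Z.~Zhang.
\newblock Single-point determination of a potential and a nonlinearity in a semilinear biharmonic equation.
\newblock arXiv:2611.12551, 2026.

\bibitem{Gr}
M.~Gromov.
\newblock {\em Partial Differential Relations}.
\newblock Springer, 1986.

\bibitem{I}
V.~Isakov.
\newblock On uniqueness in inverse problems for semilinear parabolic equations.
\newblock {\em Archive for Rational Mechanics and Analysis}, 124(1):1--12, 1993.

\bibitem{Jo}
F.~John.
\newblock {\em Partial Differential Equations}.
\newblock Springer, fourth edition, 1982.

\bibitem{KN}
H.~Kang and G.~Nakamura.
\newblock Identification of nonlinearity in a conductivity equation via the Dirichlet-to-Neumann map.
\newblock {\em Inverse Problems}, 18(4):1079, 2002.

\bibitem{Ki}
Y.~Kian.
\newblock Determination of quasilinear terms from restricted data and point measurements.
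\newblock arXiv:2309.06007, 2023.

\bibitem{KKU}
Y.~Kian, K.~Krupchyk, and G.~Uhlmann.
\newblock Partial data inverse problems for quasilinear conductivity equations.
\newblock arXiv:2010.11409, 2020.

\bibitem{KLU}
Y.~Kurylev, M.~Lassas, and G.~Uhlmann.
\newblock Inverse problems for Lorentzian manifolds and non-linear hyperbolic equations.
\newblock {\em Inventiones Mathematicae}, 212:781--857, 2018.

\bibitem{LLLS}
M.~Lassas, T.~Liimatainen, Y.-H. Lin, and M.~Salo.
\newblock Inverse problems for elliptic equations with power type nonlinearities.
\newblock arXiv:1903.12562, 2019.

\bibitem{Lin}
Y.-H. Lin.
\newblock The anisotropic Calder\'on problem for quasilinear elliptic equations with local data.
\newblock arXiv:2612.50962.

\bibitem{OAI}
OpenAI.
\newblock Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch.
\newblock Preprint, github.com/openai/math, 2026.

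\bibitem{Ra}
D.~L. Ragozin.
\newblock Zonal measure algebras on isotropy irreducible homogeneous spaces.
\newblock {\em Journal of Functional Analysis}, 17:355--376, 1974.

\bibitem{ST}
M.~Salo and L.~Tzou.
\newblock Inverse problems for semilinear elliptic PDE with measurements at a single point.
\newblock arXiv:2202.05290, 2022.

\bibitem{Sh}
V.~Sharafutdinov.
\newblock Linearized inverse problem for the Dirichlet-to-Neumann map on differential forms.
\newblock {\em Bulletin des Sciences Math\'ematiques}, 133:419--444, 2009.

\bibitem{Loc}
The anisotropic Calder\'on problem and its linearizations from local boundary measurements.
\newblock arXiv:2612.32591, 2026.

\end{thebibliography}

\end{document}
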